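\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bd}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\bl}{\bar\lambda}
\newcommand{\parte}[1]{\par\smallskip\noindent{\rm #1)}\,\,}

\title[Monotonicity in the Robin parameter]{Monotonicity in the boundary parameter and optimal estimates for Robin eigenvalues on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a compact Riemannian manifold with lower bounds on the Ricci curvature and on the mean curvature of the boundary. A theorem of Savo compares the first Robin eigenvalue $\lambda_1(\Omega,\sigma)$ with that of a weighted interval whose length is the inradius $R$. If $R_\sigma$ is the length which turns this comparison into an equality, the theorem says that $R_\sigma\le R$. Under the same hypotheses we prove that $R_\sigma\le R_\tau$ whenever $\sigma<\tau$ and $\tau\ge0$, and we determine the equality case. Thus the inradius can be replaced by a smaller length, which depends on the ratio of volume to boundary area if $\sigma<0$, and on the first Dirichlet eigenvalue if $\sigma>0$. For positive parameters the monotonicity holds for every eigenvalue. This gives the optimal lower bound of the $k$-th Robin eigenvalue of a mean-convex domain in terms of its $k$-th Dirichlet eigenvalue. These results extend to the $p$-Laplacian.

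We then show that the restriction $\tau\ge0$ is necessary: for every pair $\sigma<\tau<0$ the inequality fails on some non-negatively curved manifold with totally geodesic boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definition and some known facts}
Throughout, $\Omega$ is a compact connected Riemannian manifold of dimension $n\ge2$ with smooth non-empty boundary, $N$ is the inner unit normal and $\Delta=-\operatorname{div}\nabla$. For $\sigma\in{\bf R}$ we write $\lambda_1(\Omega,\sigma)<\lambda_2(\Omega,\sigma)\le\dots$ for the eigenvalues of the Robin problem
$$
\Delta f=\lambda f\quad\text{on }\Omega,\qquad \frac{\bd f}{\bd N}=\sigma f\quad\text{on }\bd\Omega .
$$
The value $\sigma=\infty$ stands for the Dirichlet condition, and $\lambda_k^D(\Omega)=\lambda_k(\Omega,\infty)$. The first eigenvalue has the sign of $\sigma$.

As in \cite{S}, $\Omega$ is said to have \emph{curvature data} $(K,H)$ if ${\rm Ric}\ge(n-1)K$ and the mean curvature of $\bd\Omega$ is at least $H$. The mean curvature is normalized to be $1$ on the boundary of the Euclidean unit ball. To these data one attaches the weight
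$$
\Theta=C^{n-1},\qquad\text{where}\quad C''+KC=0,\quad C(0)=1,\quad C'(0)=-H .
$$
Let $Z\in(0,\infty]$ be the first positive zero of $C$. For $0<\ell<Z$ we denote by $\bl(\ell,\sigma)$ the first eigenvalue of the following problem on $[0,\ell]$:
\begin{equation}\label{model}
u''+\frac{\Theta'}{\Theta}u'+\lambda u=0,\qquad u'(0)=\sigma u(0),\qquad u'(\ell)=0 .
\end{equation}
If $\sigma=\infty$, the condition at the origin is $u(0)=0$.

Let $R$ be the inradius of $\Omega$. Kasue \cite[Theorem A]{K1} proved that $R\le Z$, with equality only for the geodesic ball of mean curvature $H$ in the space form of curvature $K$. To avoid a singular endpoint in \eqref{model}, \emph{we always assume $R<Z$}. On the excluded ball the estimate \eqref{savo} below is an equality for all $\sigma$, and our statements apply to that ball with any smaller value of $H$.

\subsection{Some known eigenvalue estimates}
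The main theorem of Savo \cite{S} states that
\begin{equation}\label{savo}
\lambda_1(\Omega,\sigma)\ge\bl(R,\sigma)\quad\text{if }\sigma>0,\qquad
\lambda_1(\Omega,\sigma)\le\bl(R,\sigma)\quad\text{if }\sigma<0 .
\end{equation}
The Dirichlet case is due to Hersch \cite{H} for convex plane domains, to Li and Yau \cite{LY} for $K=H=0$, and to Kasue \cite{K2} in general. Li and Wang \cite{LW} extended \eqref{savo} to the $p$-Laplacian, and showed that equality holds exactly on Kasue's model spaces. An anisotropic Euclidean version is in \cite{DPP}. For other lower bounds on Euclidean domains see Sperb \cite{Sp2}, Kova\v r\'\i k \cite{Ko}, and Frank, Laptev and Suragan \cite{FLS}.

A second group of estimates involves the ratio $\abs\Omega/\abs{\bd\Omega}$. For convex Euclidean domains, with $K=H=0$, one has
\begin{equation}\label{polya}
\lambda_1(\Omega,\sigma)\le\bl\big(\abs\Omega/\abs{\bd\Omega},\sigma\big).
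\end{equation}
This was proved by P\'olya \cite{P} for $\sigma=\infty$ in the plane, and by Della Pietra \cite{DP1} for real $\sigma$. A quantitative version appears in \cite{BMS}.

Finally, Robin and Dirichlet eigenvalues have been compared directly. Upper bounds of $\lambda_1(\Omega,\sigma)$ in terms of $\lambda_1^D(\Omega)$ and $\abs{\bd\Omega}$ are proved in \cite{Sp1} and \cite{BDP}. The asymptotics of $\lambda_k^D(\Omega)-\lambda_k(\Omega,\sigma)$ as $\sigma\to\infty$, on a fixed domain, are studied in \cite{O}.

\smallskip

We show that \eqref{savo} and \eqref{polya} are both consequences of a monotonicity property in $\sigma$, which is stronger than either of them and which, for positive parameters, holds for the whole spectrum. The closest result of this kind that we know of is a recent theorem of Della Pietra \cite{DP2}. There the first Dirichlet eigenvalue of the $p$-Laplacian on a convex set, normalized by its one-dimensional value, is shown to be monotone in the exponent $p$. That proof uses the log-concavity of the ground state, which can fail under Robin conditions even on convex domains \cite{ACH}.

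\smallskip

Section \ref{main} contains the statements and Section \ref{pre} the tools. The comparison theorems are proved in Section \ref{proofs}, and pairs of negative parameters are treated in Section \ref{negative}. The examples showing sharpness are built in the Appendix.

\section{Main results}\label{main}

\subsection{Comparison theorem}
For $\sigma\ne0$ the function $\ell\mapsto\abs{\bl(\ell,\sigma)}$ is continuous, strictly decreasing, and unbounded near $0$ (Lemma \ref{oned}). By \eqref{savo} there is then a unique number $R_\sigma\in(0,R]$ such that
$$
\lambda_1(\Omega,\sigma)=\bl(R_\sigma,\sigma).
$$
We call it the \emph{effective radius}. At $\sigma=0$ both sides vanish, and we define $R_0$ by matching their derivatives in $\sigma$:
$$
\int_0^{R_0}\Theta(r)\,dr=\frac{\abs\Omega}{\abs{\bd\Omega}} .
$$
The Heintze--Karcher inequality \cite{HK} says that $R_0\le R$. We call $\Omega$ \emph{extremal} if $R_0=R$. For instance, if $K=H=0$ and $\Sigma$ is closed with non-negative Ricci curvature, then $[0,2R]\times\Sigma$ is extremal.

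\begin{theorem}\label{comp}
Let $\Omega$ have curvature data $(K,H)$ and inradius $R$. If $-\infty<\sigma<\tau\le\infty$ and $\tau\ge0$, then
$$
R_\sigma\le R_\tau\le R .
$$
Both inequalities are strict unless $\Omega$ is extremal, in which case $R_\sigma=R$ for every $\sigma$.
\end{theorem}

In terms of eigenvalues, if $\Omega$ is not extremal we get
\begin{align}
\bl(R_0,\sigma)>\lambda_1(\Omega,\sigma)&>\bl(R_\infty,\sigma)>\bl(R,\sigma)&&\text{if }0<\sigma<\infty,\label{chainpos}\\
\lambda_1(\Omega,\sigma)&<\bl(R_0,\sigma)<\bl(R,\sigma)&&\text{if }\sigma<0.\label{chainneg}
\end{align}
Hence \eqref{savo} is strictly improved on every manifold where it is not already an equality, and no hypothesis is added. Moreover \eqref{polya} is extended to arbitrary curvature data. More generally, the value of $\lambda_1$ at a single parameter $\tau>0$ gives a lower bound at all smaller positive parameters, and an upper bound at all larger ones.

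The gain can be large. For a cube of inradius $R$ in ${\bf R}^n$, with $K=H=0$, one has $R_0=R/n$ and $R_\infty=R/\sqrt n$, and smooth convex approximations of the cube have nearly the same values.

\subsection{Higher eigenvalues}
For $k\ge1$ and $0<\sigma\le\infty$, define $R_{k,\sigma}\in(0,R]$ by $\lambda_k(\Omega,\sigma)=\bl(R_{k,\sigma},\sigma)$. The right-hand side is still the \emph{first} eigenvalue of the model problem.

\begin{theorem}\label{higher}
Let $\Omega$ have curvature data $(K,H)$. For every $k\ge1$ the function $\sigma\mapsto R_{k,\sigma}$ is non-decreasing on $(0,\infty]$. In particular, for all $\sigma>0$,
$$
\lambda_k(\Omega,\sigma)\ge\bl(R_{k,\infty},\sigma).
$$
\end{theorem}

When $K=H=0$ the weight is constant and the estimate becomes explicit.

\begin{cor}\label{explicit}
Assume that $\Omega$ has curvature data $(0,0)$, as is the case for mean-convex Euclidean domains. Let $k\ge1$ and $0<\sigma<\infty$, and set $\lambda=\lambda_k(\Omega,\sigma)$, $\Lambda=\lambda_k^D(\Omega)$. Then
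\begin{equation}\label{arctan}
\frac1{\sqrt\lambda}\arctan\frac{\sigma}{\sqrt\lambda}\le\frac{\pi}{2\sqrt\Lambda},
\end{equation}
and consequently
\begin{equation}\label{two}
\frac1\lambda<\frac1\Lambda+\frac{\pi}{2\sigma\sqrt\Lambda},\qquad\qquad
\frac1{\sqrt\lambda}<\frac1{\sqrt\Lambda}+\frac{2}{\pi\sigma}.
\end{equation}
The constants $\pi/2$ and $2/\pi$ in \eqref{two} are optimal for every $k$ and $n$.
\end{cor}

Any lower bound of a Dirichlet eigenvalue thus yields one for the Robin eigenvalue with the same index. For example, inserting $\Lambda\ge\pi^2/(4R^2)$ in the first inequality of \eqref{two} gives back the bound $\lambda_1>\pi^2\sigma/(\pi^2R+4R^2\sigma)$ of \cite{S}.

\subsection{Negative parameters}
Theorem \ref{comp} leaves out the pairs $\sigma<\tau<0$, and one would like $R_\sigma$ to be monotone on the whole line. This is true up to an explicit negative value of $\sigma$, but false in general.

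\begin{theorem}\label{neg}
Let $K=H=0$ and $\sigma<\tau<0$.
\parte a If $\Omega$ has curvature data $(0,0)$ and $\abs\sigma R_\tau\le1$, then $R_\sigma\le R_\tau$, with equality only if $\Omega$ is extremal. In particular, unless $\Omega$ is extremal, the effective radius is strictly increasing on $\big[-\abs{\bd\Omega}/\abs\Omega,\,\infty\big]$.
\parte b In every dimension $n\ge2$ there is a compact manifold with non-negative sectional curvature and totally geodesic boundary for which $R_\sigma>R_\tau$.
\end{theorem}

So the range of parameters in Theorem \ref{comp} is the largest possible.

\begin{cor}\label{iff}
Let $n\ge2$ and let $\sigma,\tau\in(-\infty,\infty]$ be distinct. The inequality $R_\sigma\le R_\tau$ holds on all $n$-dimensional manifolds with curvature data $(0,0)$ if and only if $\sigma<\tau$ and $\tau\ge0$.
\end{cor}

We do not know whether the constant $1$ in Theorem \ref{neg}a is the best one. Nor do we know whether a counterexample exists among convex Euclidean domains.

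\subsection{Sharpness, method of proof}
Theorem \ref{comp} is sharp for all curvature data and all values of the radius. For $K=H=0$, Theorem \ref{higher} and \eqref{arctan} are sharp for every $k$, even among convex Euclidean domains.

\begin{theorem}\label{sharp}
Let $n\ge2$.
\parte a Given $K,H\in{\bf R}$ and $0<\ell<\ell+\varepsilon<Z$, the closed $n$-ball carries a metric with curvature data $(K,H)$ such that $\ell\le R_\sigma\le R\le\ell+\varepsilon$ for all $\sigma\in(-\infty,\infty]$.
\parte b Let $K=H=0$ and $\ell>0$. There are smooth convex domains $\Omega_T\subset{\bf R}^n$ such that $\lambda_k(\Omega_T,\sigma)\to\bl(\ell,\sigma)$ as $T\to\infty$, for all $k\ge1$ and $\sigma\in(0,\infty]$.
\end{theorem}

The proofs start from the classical ground state substitution. We write a test function as $w\cdot(u\circ\rho)$, where $u$ solves \eqref{model} and $\rho$ is the distance to the boundary. The function $u\circ\rho$ is the barrier of \cite{K2} and \cite{S}. Substitutions of this type are used for Hardy inequalities in \cite{KL} and, through the Picone identity of \cite{AH}, in \cite{LW}. The new point is to take a model interval \emph{shorter} than the inradius, so that $u\circ\rho$ is no longer a barrier, and to keep all the remainder terms. After division by the model eigenvalue, the only term with the wrong sign does not depend on $\sigma$, and the other terms are monotone in $\sigma$.

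\subsection{The $p$-Laplacian}
Let $1<p<\infty$, let $\norm\cdot$ be the norm of $L^p(\Omega)$, and set
$$
Q_\sigma(f)=\int_\Omega\abs{\nabla f}^p+\sigma\int_{\bd\Omega}\abs f^p,\qquad f\in W^{1,p}(\Omega).
$$
For $\sigma=\infty$ the boundary term is omitted and $f\in W^{1,p}_0(\Omega)$. The variational eigenvalues are
$$
\lambda_k(\Omega,\sigma)=\inf_A\max_{f\in A}\frac{Q_\sigma(f)}{\norm f^p},
$$
where $A$ runs over the compact symmetric sets of non-zero functions having Krasnoselskii genus at least $k$. The model eigenvalue is
\begin{equation}\label{ray}
\bl(\ell,\sigma)=\inf_u\frac{\int_0^\ell\abs{u'}^p\Theta+\sigma\abs{u(0)}^p}{\int_0^\ell\abs u^p\Theta},
\end{equation}
with the constraint $u(0)=0$ in place of the boundary term if $\sigma=\infty$. For $p=2$ these are the numbers considered above. The radii $R_\sigma$ and $R_{k,\sigma}$ are defined as before.

\begin{theorem}\label{plap}
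Theorems \ref{comp}, \ref{higher} and \ref{sharp}a hold for every $p\in(1,\infty)$.
\end{theorem}

This improves the inradius estimate of \cite{LW} in the same way. We give the proofs directly for general $p$. We use the standard fact that $\lambda_1(\Omega,\sigma)$ has a minimizer in $C^1(\Omega)$, up to the boundary, which is positive in the interior (see \cite{Le}, \cite{LW}).

\section{Preliminary facts}\label{pre}

We set $h=\Theta'/\Theta$, which is smooth on $[0,Z)$.

\subsection{One-dimensional model problem}
Fix $\ell\in(0,Z)$ and write $\bl_\sigma=\bl(\ell,\sigma)$. The infimum \eqref{ray} is attained by a function $u_\sigma\in C^1[0,\ell]$ which is positive, except that $u_\infty(0)=0$ (see for instance \cite[Section 2]{LW}). We normalize it by $u_\sigma(\ell)=1$. Dropping the index, the Euler--Lagrange equation in integrated form is
\begin{equation}\label{EL}
\Theta(r)\abs{u'}^{p-2}u'(r)=\bl\int_r^\ell u^{p-1}\Theta ,
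\end{equation}
and $\abs{u'}^{p-2}u'=\sigma u^{p-1}$ at $r=0$ when $\sigma$ is finite. In particular $u'$ has the sign of $\sigma$ on $[0,\ell)$, and $u_0\equiv1$. We introduce
$$
y_\sigma=\frac{u_\sigma'}{u_\sigma},\qquad\qquad
J_\sigma(r)=\frac{u_\sigma(r)}{\Theta(r)}\int_r^\ell u_\sigma^{p-1}\Theta .
$$
The function $J_\sigma$ is positive on $(0,\ell)$, and \eqref{EL} gives
\begin{equation}\label{Jeq}
\bl J=u\abs{u'}^{p-2}u',\qquad\qquad \bl\,(J'+hJ)=\abs{u'}^p-\bl u^p\qquad\text{on }(0,\ell).
\end{equation}
For $r\ge\ell$ we put $u_\sigma=1$ and $J_\sigma=0$. Both extensions are Lipschitz.

\begin{lemma}\label{oned}
\parte a For $\sigma\ne0$, the function $\ell\mapsto\abs{\bl(\ell,\sigma)}$ is continuous and strictly decreasing on $(0,Z)$, and tends to $\infty$ as $\ell\to0$.
\parte b Fix $\ell$ and let $-\infty<\sigma<\tau\le\infty$. Then $\bl_\sigma<\bl_\tau$, and on $(0,\ell)$ we have
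$$
y_\sigma<y_\tau,\qquad u_\sigma>u_\tau,\qquad J_\sigma>J_\tau .
$$
\end{lemma}

\begin{proof}
a) Let $\ell<\ell'$. If $\sigma>0$, extend the minimizer on $[0,\ell]$ to $[0,\ell']$ by a constant. The numerator of \eqref{ray} is unchanged and the denominator increases. If $\sigma<0$, restrict the minimizer on $[0,\ell']$ to $[0,\ell]$. The numerator, which is negative, decreases, and so does the denominator. In both cases $\abs{\bl(\ell',\sigma)}<\abs{\bl(\ell,\sigma)}$.

After the substitution $r=\ell t$, \eqref{ray} is a quotient on $[0,1]$ whose coefficients depend continuously on $\ell$, and this gives continuity. If $\sigma>0$, the same substitution and the bound $\max\abs v^p\le2^{p}\big(\abs{v(0)}^p+\int_0^1\abs{v'}^p\big)$ give $\bl\ge c\min\{\ell^{-p},\sigma\ell^{-1}\}$ for small $\ell$, with $c>0$ independent of $\ell$. If $\sigma<0$, a constant test function gives $\bl\le\sigma/\int_0^\ell\Theta$.

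b) By \eqref{EL}, the function $z=\abs y^{p-2}y$ satisfies
$$
z'=-\bl-hz-(p-1)\abs z^{p/(p-1)}\quad\text{on }(0,\ell],\qquad z(\ell)=0,\qquad z(0+)=\sigma .
$$
The right-hand side of the equation is of class $C^1$ in $z$. Clearly $\bl_\sigma\le\bl_\tau$. Equality would force $z_\sigma=z_\tau$ by uniqueness, hence $\sigma=\tau$; so $\bl_\sigma<\bl_\tau$. The difference $d=z_\tau-z_\sigma$ solves a linear equation $d'+bd=\bl_\sigma-\bl_\tau<0$, with $b$ locally bounded on $(0,\ell]$, and $d(\ell)=0$. Therefore $d>0$ on $(0,\ell)$, that is, $y_\sigma<y_\tau$. Since $\log u(r)=-\int_r^\ell y$, we get $u_\sigma>u_\tau$. Then $J_\sigma>J_\tau$ by the definition of $J$.
\end{proof}

\subsection{Distance to the boundary}
Let $\rho={\rm dist}(\cdot,\bd\Omega)$. We recall some standard facts, for which we refer to \cite[Section 3]{S}. For $x\in\bd\Omega$, let $c(x)>0$ be the distance from $x$ to the cut point on the inner normal geodesic. The normal coordinates $(r,x)$, $0\le r<c(x)$, cover $\Omega$ up to a null set, and in these coordinates $\rho=r$. The volume element is $\theta(r,x)\,dr\,dx$, with $\theta(0,x)=1$. The curvature hypotheses enter only through the Heintze--Karcher estimate
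$$
\theta'\le h\theta\qquad\text{for }0\le r<c(x),
$$
where $\theta'=\bd\theta/\bd r$. It shows that
$$
\int_\Omega\phi\,d\mu=\int_{\bd\Omega}\Big(\phi(c(x),x)\,\theta(c(x),x)+\int_0^{c(x)}\phi\,(h\theta-\theta')\,dr\Big)dx
$$
defines a finite \emph{non-negative} measure $\mu$, with $\mu(\bd\Omega)=0$. In the sense of distributions $\mu=\Delta\rho+h\circ\rho$. Integrating by parts on each normal geodesic we obtain, for every Lipschitz function $\phi$,
\begin{equation}\label{ibp}
\int_\Omega\phi\,d\mu=\int_\Omega\big(\scal{\nabla\phi}{\nabla\rho}+h\phi\big)+\int_{\bd\Omega}\phi .
\end{equation}
Here and below, functions of $r$ are regarded as functions on $\Omega$ by composition with $\rho$. Note that the level sets of $\rho$ have zero volume.

Let $0<\ell\le R$. Since $J_0'+hJ_0=-1$ on $(0,\ell)$, the choice $\phi=J_0$ in \eqref{ibp} gives
\begin{equation}\label{vol}
\abs{\bd\Omega}\int_0^\ell\Theta-\abs\Omega=\int_\Omega J_0\,d\mu-\abs{\{\rho\ge\ell\}} .
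\end{equation}
Taking $\ell=R$, we see that $R_0\le R$, and that \emph{$\Omega$ is extremal if and only if $\mu(\{\rho<R\})=0$}.

\subsection{Main lemma}
For tangent vectors $a,b$ at the same point, let
$$
D(a,b)=\abs{a+b}^p-\abs a^p-p\abs a^{p-2}\scal ab,
$$
with $D(0,b)=\abs b^p$. The function $D$ is non-negative, positively homogeneous of degree $p$, convex in $b$, and $D(a,0)=0$. For $p=2$ it equals $\abs b^2$.

\begin{lemma}\label{ident}
Let $0<\ell\le R$ and $\sigma\in(-\infty,\infty]$, $\sigma\ne0$. Let $w$ be Lipschitz on $\Omega$ and $f=wu_\sigma$. Then
\begin{equation}\label{gs}
Q_\sigma(f)-\bl_\sigma\norm f^p=\int_\Omega D(wu_\sigma'\nabla\rho,\,u_\sigma\nabla w)
+\bl_\sigma\Big(\int_\Omega\abs w^pJ_\sigma\,d\mu-\int_{\{\rho\ge\ell\}}\abs w^p\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\sigma$. As $\nabla f=wu'\nabla\rho+u\nabla w$, the first identity in \eqref{Jeq} gives, almost everywhere,
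$$
\abs{\nabla f}^p=D(wu'\nabla\rho,u\nabla w)+\abs w^p\abs{u'}^p+\bl J\scal{\nabla\abs w^p}{\nabla\rho}.
$$
Apply \eqref{ibp} to $\phi=\bl\abs w^pJ$. On $\bd\Omega$ this function equals $\sigma\abs f^p$ if $\sigma$ is finite, and vanishes if $\sigma=\infty$. By the second identity in \eqref{Jeq},
$$
\bl\int_\Omega\abs w^pJ\,d\mu=\int_\Omega\bl J\scal{\nabla\abs w^p}{\nabla\rho}+\int_{\{\rho<\ell\}}\big(\abs w^p\abs{u'}^p-\bl\abs f^p\big)+\int_{\bd\Omega}\phi .
$$
Combining the two formulas,
$$
Q_\sigma(f)=\int_\Omega D(wu'\nabla\rho,u\nabla w)+\bl\int_\Omega\abs w^pJ\,d\mu+\bl\int_{\{\rho<\ell\}}\abs f^p .
$$
Since $f=w$ on $\{\rho\ge\ell\}$, this is \eqref{gs}.
\end{proof}

For $\ell=R$ the last integral in \eqref{gs} is zero. The right-hand side is then non-negative if $\sigma>0$, and non-positive if $\sigma<0$ and $w=1$. This reproves \eqref{savo} for all $p$ (when $\sigma=\infty$, use test functions supported in the interior). In particular the effective radii are well defined.

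\begin{lemma}\label{collar}
If $0<\ell\le R$ and $\mu(\{\rho<\ell\})=0$, then $R_\sigma\ge\ell$ for all $\sigma\in(-\infty,\infty]$.
\end{lemma}

\begin{proof}
The integrals with respect to $\mu$ in \eqref{vol} and \eqref{gs} vanish. For $\sigma=0$ the claim follows from \eqref{vol}. For $\sigma>0$, taking $w=1$ in \eqref{gs} gives $\lambda_1(\Omega,\sigma)\le\bl_\sigma$. For $\sigma<0$, the right-hand side of \eqref{gs} is non-negative for all $w$, hence $\lambda_1(\Omega,\sigma)\ge\bl_\sigma$. In both cases $\abs{\lambda_1(\Omega,\sigma)}\le\abs{\bl(\ell,\sigma)}$, and Lemma \ref{oned}a applies.
\end{proof}

\section{Proof of the comparison theorems}\label{proofs}

\subsection{Comparison of two energies}
Theorems \ref{comp} and \ref{higher} rest on the following inequality.

\begin{lemma}\label{key}
Let $0<\ell\le R$ and $0<\sigma<\tau\le\infty$, and set $Mf=(u_\tau/u_\sigma)f$. For every Lipschitz function $f$ on $\Omega$,
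\begin{equation}\label{keyineq}
\frac{Q_\sigma(f)}{\bl_\sigma}-\norm f^p\ \ge\ \frac{Q_\tau(Mf)}{\bl_\tau}-\norm{Mf}^p+\int_\Omega\Big|\frac f{u_\sigma}\Big|^p(J_\sigma-J_\tau)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=f/u_\sigma$ is Lipschitz, and $Mf=wu_\tau$. Write \eqref{gs} for $\sigma$ and for $\tau$ with this same $w$, divide by $\bl_\sigma$ and $\bl_\tau$ respectively, and subtract. The integrals over $\{\rho\ge\ell\}$ cancel. It is then enough to show that
$$
e_s=\bl_s^{-1}D(wu_s'\nabla\rho,\,u_s\nabla w),\qquad s\in\{\sigma,\tau\},
$$
satisfies $e_\sigma\ge e_\tau$ almost everywhere.

On $\{\rho>\ell\}$ we have $e_s=\abs{\nabla w}^p/\bl_s$, and $\bl_\sigma<\bl_\tau$. On $\{0<\rho<\ell\}$ we have $u_s'>0$ and $(u_s')^p=\bl_sJ_sy_s$, so that by homogeneity
$$
e_s=J_s\cdot y_s\,D\Big(w\nabla\rho,\frac{\nabla w}{y_s}\Big).
$$
Since $D(a,\cdot)$ is convex and vanishes at $0$, the non-negative function $y\mapsto yD(a,b/y)$ is non-increasing for $y>0$. By Lemma \ref{oned}b, $0<y_\sigma<y_\tau$ and $J_\sigma>J_\tau>0$. Hence $e_\sigma\ge e_\tau$.
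\end{proof}

\subsection{Proof of Theorem \ref{comp}}
If $\Omega$ is extremal, Lemma \ref{collar} with $\ell=R$ gives $R_\sigma=R$ for all $\sigma$. Assume from now on that $R_0<R$.

\smallskip

\emph{Step 1: $R_\sigma<R_0<R_\tau$ if $\sigma<0<\tau\le\infty$.} Take $\ell=R_0$. The set $\{\rho>\ell\}$ is open and non-empty, so \eqref{vol} gives
$$
\int_\Omega J_0\,d\mu=\abs{\{\rho\ge\ell\}}>0 .
$$
In particular
\begin{equation}\label{pos}
\mu(\{0<\rho<R_0\})>0 .
\end{equation}
For any $s\ne0$, formula \eqref{gs} with $w=1$ becomes
$$
Q_s(u_s)-\bl_s\norm{u_s}^p=\bl_s\int_\Omega(J_s-J_0)\,d\mu .
$$
By Lemma \ref{oned}b, $\bl_s$ and $J_s-J_0$ have opposite signs on $(0,\ell)$. So the right-hand side is negative, and $\lambda_1(\Omega,s)<\bl(R_0,s)$. By Lemma \ref{oned}a this means $R_s>R_0$ if $s>0$, and $R_s<R_0$ if $s<0$.

\smallskip

\emph{Step 2: $R_\sigma<R_\tau$ if $0<\sigma<\tau\le\infty$.} Take $\ell=R_\sigma$, and let $f$ be a positive first eigenfunction for the parameter $\sigma$. The left-hand side of \eqref{keyineq} is zero. The last integral in \eqref{keyineq} is positive, by \eqref{pos} and because $\ell>R_0$. Thus $Q_\tau(Mf)<\bl_\tau\norm{Mf}^p$, which gives $\lambda_1(\Omega,\tau)<\bl(R_\sigma,\tau)$, that is, $R_\tau>R_\sigma$.

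\smallskip

\emph{Step 3: $R_\infty<R$.} This also follows from the known equality case in the Dirichlet estimate, but the argument is short. Take $\ell=R$, let $f$ be a positive first Dirichlet eigenfunction, and put $f_j=(f-1/j)_+$. The functions $w_j=f_j/u_\infty$ are Lipschitz, and \eqref{gs} gives
$$
Q_\infty(f_j)-\bl_\infty\norm{f_j}^p\ge\bl_\infty\int_\Omega w_j^pJ_\infty\,d\mu .
$$
The right-hand side is non-decreasing in $j$, and positive for large $j$ by \eqref{pos}. The left-hand side tends to $(\lambda_1^D(\Omega)-\bl_\infty)\norm f^p$. Hence $\lambda_1^D(\Omega)>\bl(R,\infty)$, and the proof is complete.\qed

\subsection{Proof of Theorem \ref{higher}}
Let $0<\sigma<\tau\le\infty$ and fix any $\ell<R_{k,\sigma}$. The function $u_\tau/u_\sigma$ is Lipschitz and positive in the interior of $\Omega$, and it vanishes on $\bd\Omega$ if $\tau=\infty$. So $M$ is a bounded injective linear map from $W^{1,p}(\Omega)$ to the domain of $Q_\tau$. Discarding the last term of \eqref{keyineq} and arguing by density, we see that for all $f\in W^{1,p}(\Omega)$
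\begin{equation}\label{implies}
Q_\sigma(f)\le\bl_\sigma\norm f^p\quad\Longrightarrow\quad Q_\tau(Mf)\le\bl_\tau\norm{Mf}^p .
\end{equation}
Since $\lambda_k(\Omega,\sigma)<\bl(\ell,\sigma)$, the first inequality in \eqref{implies} holds on some compact symmetric set $A$ of non-zero functions with genus at least $k$. The set $M(A)$ has the same properties, because odd continuous maps do not decrease the genus. (If $p=2$, take for $A$ the unit sphere in the span of the first $k$ eigenfunctions; then $M(A)$ spans a $k$-dimensional space.) Therefore $\lambda_k(\Omega,\tau)\le\bl(\ell,\tau)$, that is, $R_{k,\tau}\ge\ell$. Now let $\ell\to R_{k,\sigma}$.\qed

\subsection{Proof of Corollary \ref{explicit}}
Here $p=2$, $\Theta=1$ and $u_\sigma(r)=\cos\big(\sqrt{\bl_\sigma}\,(\ell-r)\big)$. The boundary condition at $0$ gives
$$
R_{k,\sigma}=\frac{x}{\sqrt\lambda}\quad\text{with}\quad x=\arctan\frac\sigma{\sqrt\lambda},\qquad\qquad R_{k,\infty}=\frac\pi{2\sqrt\Lambda}.
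$$
So \eqref{arctan} is the inequality $R_{k,\sigma}\le R_{k,\infty}$, and it can be written $x\le\frac\pi2\sqrt{\lambda/\Lambda}$. The Becker--Stark inequality \cite{BS} states that $1-4x^2/\pi^2<x/\tan x$ on $(0,\pi/2)$. Hence
$$
1-\frac\lambda\Lambda\le1-\frac{4x^2}{\pi^2}<\frac{x\sqrt\lambda}{\sigma}\le\frac{\pi\lambda}{2\sigma\sqrt\Lambda},
$$
which is the first inequality in \eqref{two}. The second follows from \eqref{arctan} and from
$$
x=\frac\pi2-\arctan\frac{\sqrt\lambda}\sigma>\frac\pi2-\frac{\sqrt\lambda}\sigma .
$$
By Theorem \ref{sharp}b, optimality can be tested on $\lambda=\bl(\ell,\sigma)$ and $\Lambda=\pi^2/(4\ell^2)$. For these values $\sigma(\lambda^{-1}-\Lambda^{-1})\to\ell=\pi/(2\sqrt\Lambda)$ as $\sigma\to0$, while $\sigma(\lambda^{-1/2}-\Lambda^{-1/2})\to2/\pi$ as $\sigma\to\infty$.\qed

\section{Pairs of negative parameters}\label{negative}

In this section $p=2$ and $K=H=0$. For $s<0$ we have $\bl(\ell,s)=-\omega_s^2$, where $\omega_s>\abs s$ solves $\omega_s\tanh(\omega_s\ell)=\abs s$. On $[0,\ell]$,
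$$
u_s(r)=\cosh\big(\omega_s(\ell-r)\big),\qquad J_s(r)=\frac{\sinh\big(2\omega_s(\ell-r)\big)}{2\omega_s}\ge\ell-r .
$$
With $f=wu_s$, identity \eqref{gs} takes the form
\begin{equation}\label{G}
\frac{Q_s(f)}{\omega_s^2}+\norm f^2=G_s(w):=\int_\Omega\frac{u_s^2}{\omega_s^2}\abs{\nabla w}^2+\int_{\{\rho\ge\ell\}}w^2-\int_\Omega w^2J_s\,d\mu .
\end{equation}

\subsection{Proof of Theorem \ref{neg}a}
We may assume that $\Omega$ is not extremal. Take $\ell=R_\tau$, and let $w=f/u_\tau$, where $f$ is a positive first eigenfunction for the parameter $\tau$. Then $G_\tau(w)=0$. Since $\ell<R$, the second term of $G_\tau(w)$ is positive. Hence so is the last integral, and $\mu(\{0<\rho<\ell\})>0$.

If $0<\omega\le\omega_\sigma$ and $0\le t\le\ell$, then $\omega t\tanh(\omega t)\le\abs\sigma\ell\le1$. It follows that $\omega\mapsto\cosh(\omega t)/\omega$ is non-increasing on $(0,\omega_\sigma]$. As $\omega_\tau<\omega_\sigma$, we get $u_\sigma/\omega_\sigma\le u_\tau/\omega_\tau$ everywhere. Moreover $J_\sigma>J_\tau$ on $(0,\ell)$. Therefore $G_\sigma(w)<G_\tau(w)=0$, so $\lambda_1(\Omega,\sigma)<\bl(\ell,\sigma)$ and $R_\sigma<\ell$.

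The last assertion follows from this and Theorem \ref{comp}, since $R_\tau\le R_0=\abs\Omega/\abs{\bd\Omega}$.\qed

\subsection{A long trapezoid}
The counterexample is obtained by doubling and smoothing a plane trapezoid
$$
P=\{(x,r):0\le x\le T,\ 0\le r\le\eta(x)\},\qquad\eta(x)=\ell-\delta+\frac xT .
$$
The length $T$ will be large enough for a function localized at the thin end of $P$ to be a good test function for $\tau$, but not large enough for this to happen for $\sigma$. Let $\lambda^P(s)$ be the first eigenvalue of $P$ with the Robin condition of parameter $s$ on the base $r=0$, and the Neumann condition on the other three sides.

\begin{lemma}\label{trap}
Given $\sigma<\tau<0$, one can choose $\ell\ge2$, $\delta\in(0,\frac12]$ and $T>0$ so that
$$
\lambda^P(\sigma)\ge\bl(\ell,\sigma)\qquad\text{and}\qquad\lambda^P(\tau)<\bl(\ell,\tau).
$$
\end{lemma}

\begin{proof}
Integrating by parts on vertical segments, and using $u_su_s'=-\omega_s^2J_s$, we find that \eqref{G} holds for the mixed problem on $P$ with
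$$
G_s(w)=\int_P\frac{u_s^2}{\omega_s^2}\abs{\nabla w}^2+\int_{P\cap\{r>\ell\}}w^2-\int_0^{\delta T}w(x,\eta(x))^2J_s(\eta(x))\,dx .
$$
We must arrange that $G_\sigma\ge0$ and that $G_\tau$ takes a negative value. Put $a=\abs\sigma$. Since $\omega_s\to\abs s$ as $\ell\to\infty$, we may assume $a<\omega_\sigma\le2a$. We set
$$
T=\cosh\big(\omega_\sigma(\ell-1)\big).
$$

\emph{The parameter $\sigma$.} Write $u=u_\sigma$ and $C_0=1+1/a$. For a Lipschitz function $w$ on $P$ define
$$
E=\int_Pu^2\abs{\nabla w}^2,\qquad S=\int_{P\cap\{r>\ell\}}w^2,
$$
$$
m(x)=\int_0^1w(x,r)\,dr,\qquad e(x)=\int_0^{\eta(x)}u^2\Big(\frac{\bd w}{\bd r}\Big)^2dr .
$$
Since $\int_0^{\eta(x)}u^{-2}\,dr\le C_0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{vertical}
\abs{w(x,r)-m(x)}^2\le C_0\,e(x)\qquad\text{for }0\le r\le\eta(x).
\end{equation}
For $r\le1$ we have $u\ge T$. Hence
$$
(\max\abs m-\min\abs m)^2\le T\int_0^T(m')^2\le\frac ET .
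$$
The triangle $P\cap\{r>\ell\}$ has area at least $T/8$, and its vertical sections have length at most $1$. Integrating $m^2$ over it and using \eqref{vertical}, we get $\frac T8\min m^2\le2S+2C_0E$. Therefore
$$
T\max m^2\le2T\min m^2+2E\le32S+(32C_0+2)E .
$$
Using \eqref{vertical} once more,
$$
\int_0^Tw(x,\eta(x))^2dx\le2T\max m^2+2C_0E\le64S+(66C_0+4)E\le C_1\Big(\frac E{\omega_\sigma^2}+S\Big),
$$
where $C_1=\max\{64,\,4a^2(66C_0+4)\}$ depends only on $a$. On the other hand $J_\sigma(\eta(x))\le\sinh(4a\delta)/(2a)$. We now fix $\delta\in(0,\frac12]$ such that $C_1\sinh(4a\delta)\le2a$. Then $G_\sigma\ge0$ for all large $\ell$.

\smallskip

\emph{The parameter $\tau$.} Take $w=\big(1-x/(\delta T)\big)_+$. This function vanishes on $P\cap\{r>\ell\}$, and $J_\tau(\eta(x))\ge\delta-x/T=\delta w$ for $x\le\delta T$. Hence
$$
G_\tau(w)\le\frac{\ell\cosh^2(\omega_\tau\ell)}{\omega_\tau^2\,\delta T}-\frac{\delta^2T}4 .
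$$
As $T\ge\frac12e^{a(\ell-1)}$ and $\omega_\tau\to\abs\tau<a$, this is negative when $\ell$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{neg}b}
By Lemmas \ref{trap} and \ref{oned}a, for $\ell'$ slightly smaller than $\ell$ we have
\begin{equation}\label{strict}
\lambda^P(\sigma)>\bl(\ell',\sigma),\qquad\lambda^P(\tau)<\bl(\ell',\tau).
\end{equation}
Glue two copies of $P$ along the three Neumann sides. The result is a disk $\Sigma$ which is flat except at two interior cone points, of angle less than $2\pi$. The angles of $P$ at its base are right angles, so $\bd\Sigma$ is a smooth closed geodesic. Restricting test functions to the two copies, and extending them symmetrically from one copy, we see that $\lambda_1(\Sigma,s)=\lambda^P(s)$.

Near a cone point the metric is $\abs z^{-2\beta}\abs{dz}^2$ in a conformal coordinate $z$, with $0<\beta<1$. Let $\varphi_\varepsilon$ be the convolution of $-\beta\log\abs z$ with a non-negative radial mollifier supported in $\{\abs z<\varepsilon\}$. Then $\varphi_\varepsilon$ is smooth and superharmonic, and $\varphi_\varepsilon\le-\beta\log\abs z$, with equality for $\abs z\ge\varepsilon$. Replacing the metric by $e^{2\varphi_\varepsilon}\abs{dz}^2$ near each cone point, we obtain a smooth surface $\Sigma_\varepsilon$ with non-negative curvature and geodesic boundary.

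The Dirichlet integral is conformally invariant and the boundary is untouched, so $Q_s$ does not depend on $\varepsilon$. The area densities $e^{2\varphi_\varepsilon}$ converge to $\abs z^{-2\beta}$ in $L^q$ for $1<q<1/\beta$, by dominated convergence. By the H\"older and Sobolev inequalities, the squared $L^2$ norms of a function $f$ on $\Sigma_\varepsilon$ and on $\Sigma$ then differ by at most $o(1)\norm f_{H^1}^2$, uniformly in $f$. Hence $\lambda_1(\Sigma_\varepsilon,s)\to\lambda^P(s)$ for each $s$.

For small $\varepsilon$, inequalities \eqref{strict} therefore hold with $\lambda_1(\Sigma_\varepsilon,\cdot)$ in place of $\lambda^P$. They say that $R_\tau<\ell'<R_\sigma$ on $\Sigma_\varepsilon$. If $n>2$, take the product of $\Sigma_\varepsilon$ with a flat torus of dimension $n-2$, which has the same first eigenvalues.\qed

\subsection{Proof of Corollary \ref{iff}}
The condition is sufficient by Theorem \ref{comp}. The pairs $\sigma<\tau<0$ are ruled out by Theorem \ref{neg}b. If $\sigma>\tau$, let $\Omega$ be a Euclidean ball so small that $-\abs{\bd\Omega}/\abs\Omega\le\tau$. It is not extremal for the data $(0,0)$, hence $R_\tau<R_\sigma$ by Theorem \ref{neg}a.\qed

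\section{Appendix: model domains}

\subsection{Proof of Theorem \ref{sharp}a}
The model annuli of \cite{S} carry a Neumann condition on one boundary component. Here we close that end with a small spherical cap, so that the Robin condition is imposed on the whole boundary.

Choose $A\ge2\pi/\varepsilon$ with $A^2>K$, and $0<\delta<\varepsilon/2$. Let $\kappa$ be a smooth non-decreasing function on $[0,\infty)$, equal to $K$ on $[0,\ell]$ and to $A^2$ on $[\ell+\delta,\infty)$. Let $\varphi$ solve
$$
\varphi''+\kappa\varphi=0,\qquad\varphi(0)=1,\qquad\varphi'(0)=-H .
$$
Then $\varphi=C>0$ on $[0,\ell]$. Since $K\le\kappa\le A^2$, we can take $\delta$ so small that $\varphi>0$ on $[0,\ell+\delta]$. The first zero $b$ of $\varphi$ then lies in $(\ell+\delta,\ell+\varepsilon)$. Set $\Phi=\varphi/\abs{\varphi'(b)}$. Near $b$ we have $\Phi(r)=A^{-1}\sin\big(A(b-r)\big)$, so
$$
dr^2+\Phi(r)^2g_{{\bf S}^{n-1}},\qquad0\le r\le b,
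$$
is a smooth metric on the closed $n$-ball. Its boundary $\{r=0\}$ has mean curvature $H$.

The sectional curvatures lie between $-\Phi''/\Phi=\kappa$ and $\big(1-(\Phi')^2\big)/\Phi^2$. The function $(\Phi')^2+\kappa\Phi^2$ has derivative $\kappa'\Phi^2\ge0$ and equals $1$ at $b$. Hence $\big(1-(\Phi')^2\big)/\Phi^2\ge\kappa\ge K$, and the curvature data are $(K,H)$.

Finally $\rho=r$, $c\equiv R=b$, and $\theta=\Theta$ on $[0,\ell]$. So $\mu(\{\rho<\ell\})=0$, and Lemma \ref{collar} gives $\ell\le R_\sigma\le R\le\ell+\varepsilon$ for all $\sigma$ and all $p$. This also completes the proof of Theorem \ref{plap}.\qed

\subsection{Proof of Theorem \ref{sharp}b}
Let $B_T$ be a ball of radius $T\ge\ell$ in ${\bf R}^{n-1}$, and let $\Omega_T$ be a smooth bounded convex domain such that
$$
B_T\times[0,2\ell]\subset\Omega_T\subset{\bf R}^{n-1}\times[0,2\ell].
$$
Its inradius is $\ell$, so $\lambda_k(\Omega_T,\sigma)\ge\bl(\ell,\sigma)$ by \eqref{savo}. Let $\phi_1,\dots,\phi_k$ be the first $k$ Dirichlet eigenfunctions of $B_T$, extended by zero. The min-max principle, applied to the span of the functions $\phi_j(x)\,u_\sigma(\min\{r,2\ell-r\})$, gives
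$$
\lambda_k(\Omega_T,\sigma)\le\bl(\ell,\sigma)+T^{-2}\lambda_k^D(B_1),
$$
and we let $T\to\infty$.\qed

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{ACH} B. Andrews, J. Clutterbuck and D. Hauer, \emph{Non-concavity of Robin eigenfunctions}, arXiv:1711.02779.

\bibitem{BDP} R. Barbato and F. Della Pietra, \emph{Upper and lower bounds for the first Robin eigenvalue of nonlinear elliptic operators}, arXiv:2410.12565.

\bibitem{BMS} R. Barbato, A. L. Masiello and R. Sannipoli, \emph{Geometrical bounds for the torsion and the first eigenvalue of the Laplacian with Robin boundary condition}, arXiv:2603.26582.

\bibitem{BS} M. Becker and E. L. Stark, \emph{On a hierarchy of quolynomial inequalities for $\tan x$}, Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz. 602--633 (1978), 133--138.

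\bibitem{DP1} F. Della Pietra, \emph{P\'olya-type estimates for the first Robin eigenvalue of elliptic operators}, arXiv:2402.08474.

\bibitem{DP2} F. Della Pietra, \emph{An optimal inequality between nonlinear eigenvalues in convex sets}, arXiv:2610.25162.

\bibitem{DPP} F. Della Pietra and G. Piscitelli, \emph{Sharp estimates for the first Robin eigenvalue of nonlinear elliptic operators}, J. Differential Equations 386 (2024), 269--293.

\bibitem{FLS} R. L. Frank, A. Laptev and D. Suragan, \emph{Eigenvalue lower bounds through a generalized inradius}, arXiv:2509.18878.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{H} J. Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. 11 (1960), 387--413.

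\bibitem{K1} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

\bibitem{K2} A. Kasue, \emph{On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 31--44.

\bibitem{Ko} H. Kova\v r\'\i k, \emph{On the lowest eigenvalue of Laplace operators with mixed boundary conditions}, J. Geom. Anal. 24 (2014), 1509--1525.

\bibitem{KL} H. Kova\v r\'\i k and A. Laptev, \emph{Hardy inequalities for Robin Laplacians}, J. Funct. Anal. 262 (2012), 4972--4985.

\bibitem{Le} A. L\^e, \emph{Eigenvalue problems for the $p$-Laplacian}, Nonlinear Anal. 64 (2006), 1057--1099.

\bibitem{LY} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36 (1980), 205--239.

\bibitem{LW} X. Li and K. Wang, \emph{First Robin eigenvalue of the $p$-Laplacian on Riemannian manifolds}, Math. Z. 298 (2021), 1033--1047.

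\bibitem{O} R. Ognibene, \emph{On asymptotics of Robin eigenvalues in the Dirichlet limit}, arXiv:2407.19505.

\bibitem{P} G. P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960), 413--419.

\bibitem{S} A. Savo, \emph{Optimal eigenvalue estimates for the Robin Laplacian on Riemannian manifolds}, J. Differential Equations 268 (2020), 2280--2308; arXiv:1904.07525.

\bibitem{Sp1} R. Sperb, \emph{Untere und obere Schranken f\"ur den tiefsten Eigenwert der elastisch gest\"utzten Membran}, Z. Angew. Math. Phys. 23 (1972), 231--244.

\bibitem{Sp2} R. Sperb, \emph{Bounds for the first eigenvalue of the elastically supported membrane on convex domains}, Z. Angew. Math. Phys. 54 (2003), 879--903.

\end{thebibliography}

\end{document}
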